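# A short proof of existence for the porous medium equation with large data on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillo, Muratori and Punzo proved that the porous medium equation on a Cartan–Hadamard manifold is solvable for data growing like $H^{1/(m-1)}$, where $H$ is determined by a lower Ricci bound. We give a one-page proof of their theorem, using one explicit family of barriers and one monotone limit. The proof gives the optimal constants. The inequality behind it also gives their blow-up theorem, and it gives uniqueness in the same growth class without their additional hypotheses.

## 1. Introduction

### Setting

Let $M$ be a Cartan–Hadamard manifold of dimension $N\ge2$. Fix $o\in M$, and write $r=d(\cdot,o)$ and $B_R=\{r<R\}$. Let $\psi$ be convex on $[0,\infty)$, smooth and positive on $(0,\infty)$, with $\psi(0)=0$ and $\psi'(0)=1$. Put

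$$H(r)=\int_0^r\psi(s)^{1-N}\int_0^s\psi(\sigma)^{N-1}\,d\sigma\,ds,$$

and regard $H$ also as a radial function on $M$. We assume throughout that

$$\mathrm{Ric}(\partial_r,\partial_r)\ge-(N-1)\frac{\psi''}{\psi},\qquad \lim_{r\to\infty}H(r)=\infty. \tag{1}$$

These are exactly the hypotheses of [1, Theorem 2.2]. Convexity of $\psi$ says that the model manifold $M_\psi$ is Cartan–Hadamard, and $H\to\infty$ says that it is stochastically complete.

Fix $m>1$, write $u^m=|u|^{m-1}u$, and set

$$\gamma=\frac1{m-1},\qquad p=m\gamma=\gamma+1,\qquad c=\frac{\gamma}{p^2}=\frac{m-1}{m^2}.$$

For $b\ge0$ let $h_b=H+1+b$ and $\|f\|_b=\|f\,h_b^{-\gamma}\|_{L^\infty(M)}$. These norms are equivalent. Let $X$ be the space on which they are finite.

A *solution on $[0,T)$* of $u_t=\Delta u^m$ with datum $u_0$ is a function $u\in L^\infty_{\rm loc}(M\times[0,T))$ such that

$$-\iint u\,\varphi_t=\iint u^m\Delta\varphi+\int u_0\,\varphi(\cdot,0)\qquad\text{for all }\varphi\in C_c^\infty(M\times[0,T)). \tag{2}$$

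Data and solutions may change sign.

**Theorem 1 (existence).** *Let $u_0\in X$. With the convention $0^{1-m}=\infty$, put*

$$\ell=\operatorname*{ess\,lim\,sup}_{r\to\infty}\frac{|u_0|}{H^\gamma},\qquad T_b=c\,\|u_0\|_b^{1-m},\qquad T_*=c\,\ell^{1-m}.$$

*Then $T_b\uparrow T_*$ as $b\to\infty$. There is a solution $u$ on $[0,T_*)$ such that, for every $b\ge0$,*

$$\|u(t)\|_b\le\Big(1-\frac t{T_b}\Big)^{-\gamma}\|u_0\|_b\qquad\text{for a.e. }t\in(0,T_b). \tag{3}$$

*In particular, $u$ is global if $\ell=0$.*

This contains every assertion of [1, Theorem 2.2], the main theorem of that paper. Its constants become $c_1=(m-1)/m^2$ and any $c_2\ge1$. The solution for a given $b$ is the restriction of $u$ to $[0,T_b)$, and $u$ itself is the extension independent of $b$.

### Previous work

The Euclidean theory is due to Bénilan, Crandall and Pierre [2]. Grillo, Muratori and Punzo [3] treated power-type Ricci bounds. Muratori and Punzo [4] treated the quadratic bound, using an explicit barrier computed for that case.

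Under the general assumption (1), the only proof I know is the one in [1]. It has three stages.

1. Solve the nonlinear equation $\Delta U=U^{1/m}$ on $M_\psi$.
2. Show that $U$ is comparable to $(H+1)^p$. The lower bound takes an infinite iteration on exponents and constants.
3. Build a barrier from $U$, take three successive limits (the radius and two truncations of the datum), and then let $b\to\infty$.

Uniqueness in $L^\infty((0,T);X)$ is proved in [1, Theorems 2.4 and 2.5] under two further assumptions. The first is $H'''\le KH'/H$ for large $r$. The second is that $M=M_\psi$, or that $M$ satisfies a nearly matching upper sectional curvature bound. For *bounded* solutions, stochastic completeness suffices [5].

### What is new

Our proof of Theorem 1 dispenses with stages 1 and 2, because powers of $h_b$ are already barriers. It replaces stage 3 by a single increasing sequence, which handles both signs and all values of $b$ at once. The proof occupies Section 2 and is independent of Sections 3 and 4.

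The same barriers remove the extra assumptions for uniqueness.

**Theorem 2 (uniqueness).** *Under (1) alone, two solutions in $L^\infty((0,T);X)$ with the same datum coincide.*

This contains Theorems 2.4 and 2.5 of [1]. It settles the uniqueness question for quadratic Ricci bounds raised in [4, Section 2.3] and partly answered in [1, Corollary 2.6]. It also shows that the constants in Theorem 1 are optimal.

Section 4 recovers the blow-up theorem of [1] with explicit bounds. We do not discuss [1, Theorem 2.7], which concerns a different growth class.

### Standard facts used

The proof of Theorem 1 uses the following textbook facts, which [1] also uses.

*Laplacian comparison* [6]. The Ricci bound in (1) implies $\Delta r\le(N-1)\psi'/\psi$ on $M\setminus\{o\}$.

*The Dirichlet problem with bounded data* [7, Chapters 5 and 6]. Let $B$ be a geodesic ball and $T<\infty$.

* **(D1)** For $f\in L^\infty(B)$ and Lipschitz $g:[0,T]\to\mathbb R$, the equation $u_t=\Delta u^m$ has a bounded weak solution in $B\times(0,T)$ with initial value $f$ and boundary value $g(t)$.
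* **(D2)** A bounded weak subsolution lies below a bounded weak supersolution if their initial and boundary values are ordered in this way.

These chapters of [7] are written for Euclidean domains. For completeness, the appendix gives the definitions and the usual proofs on a geodesic ball.

## 2. Proof of Theorem 1

**Lemma 3.** *For all $s>0$ and $q\ge1$,*

$$\Delta(H+s)^q\le q^2(H+s)^{q-1}\qquad\text{on }M. \tag{4}$$

*Proof.* By the definition of $H$,

$$H''+(N-1)\frac{\psi'}{\psi}H'=1. \tag{5}$$

Both $H'/r$ and $H''$ tend to $1/N$ as $r\to0$, so $H\in C^2(M)$. Since $H'\ge0$, Laplacian comparison gives $\Delta H\le1$.

Since $\psi'$ is nondecreasing,

$$\psi^N=N\int_0^r\psi^{N-1}\psi'\le N\psi'\,\psi^{N-1}H'.$$

Thus $\psi'H'/\psi\ge1/N$, and (5) gives $H''\le1/N\le1/2$. Multiplying by $2H'$ and integrating yields $|\nabla H|^2=(H')^2\le H$. Hence

$$\Delta(H+s)^q=q(H+s)^{q-1}\Big(\Delta H+(q-1)\frac{|\nabla H|^2}{H+s}\Big)\le q^2(H+s)^{q-1}.\qquad\square$$

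We now prove the theorem. If $u_0=0$, take $u=0$. Assume from now on that $u_0\ne0$.

**Step 1: the times.** The norm $\|u_0\|_b$ is continuous and nonincreasing in $b$. It is at least $\ell$, because $h_b/H\to1$ at infinity. If $\ell'>\ell$, then $|u_0|\le\ell'H^\gamma$ outside some ball, and $|u_0|\le\ell'b^\gamma$ inside that ball once $b$ is large. So $\|u_0\|_b\downarrow\ell$ and $T_b\uparrow T_*$.

**Step 2: the barriers.** For $0\le t<T_b$ put

$$w_b=\Big(\frac{c\,h_b}{T_b-t}\Big)^\gamma=\Big(1-\frac t{T_b}\Big)^{-\gamma}\|u_0\|_b\,h_b^\gamma,$$

and put $w_b=\infty$ for $t\ge T_b$. Then $|u_0|\le w_b(\cdot,0)$. For $t<T_b$, inequality (4) with $q=p$ gives

$$\Delta w_b^m\le\frac{p^2c}{T_b-t}\,w_b=\frac{\gamma}{T_b-t}\,w_b=\partial_tw_b .$$

So $w_b$ is a supersolution and $-w_b$ is a subsolution.

Let $w=\inf_{b\ge0}w_b$. This radial function is finite and locally Lipschitz on $M\times[0,T_*)$. To see this, note that $h_b\le(1+b)h_0$ gives $T_b\le(1+b)T_0\le T_0h_b$. The functions $(T_b-t)_+/h_b$ are therefore bounded and Lipschitz in $(H,t)$, uniformly in $b$. The same holds for their supremum $c\,w^{1-m}$, which is positive for $t<T_*$.

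**Step 3: the limit.** Let $u_n$ be the weak solution in $B_n\times(0,T_*)$ with initial value $u_0$ and boundary value $-w$. It exists up to each time $T<T_*$ by (D1), and these solutions agree by (D2).

Comparison with $\pm w_b$ gives $|u_n|\le w_b$ a.e. for each $b$. Rational $b$ suffice in the infimum defining $w$, so

$$|u_n|\le w\qquad\text{a.e. in }B_n\times(0,T_*).$$

In particular, $u_{n+1}\ge-w=u_n$ on $\partial B_n$. By comparison, $u_{n+1}\ge u_n$ in $B_n$.

Thus $u_n$ increases a.e. to a function $u$ with $|u|\le w$. For a given test function, (2) holds for $u_n$ when $n$ is large, so it holds for $u$ by dominated convergence. Finally, the inequality $|u|\le w_b$ is (3). $\blacksquare$

*Credit.* The weaker bound $(H')^2\le2H$ appears in [8, Lemma 4.2], and [1] uses it inside its iteration. Taking minus a barrier as boundary value appears in [1, Lemma 4.3], where it serves to order two given solutions. The new ingredients here are the barrier inequality (4) and the envelope $w$.

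## 3. Uniqueness and optimality

We use the classical device, going back to Oleinik, of integrating the difference of two solutions in time. The resulting function solves a linear equation $Z_t=a\Delta Z$, to which we apply a Phragmén–Lindelöf argument.

The coefficient $a\ge0$ is only measurable and may vanish. We therefore need a maximum principle in the spirit of Aleksandrov and Krylov. For the Laplacian it has an elementary proof. We write $y_\pm=\max(\pm y,0)$.

**Lemma 4.** *Let $B$ be a geodesic ball, and let*

$$F\in W^{1,2}(0,T;L^2(B))\cap L^2(0,T;W^{2,2}(B)).$$

*Suppose that $F\le0$ at $t=0$ and near $\partial B\times[0,T]$. If $F_t\le a\Delta F$ a.e. for some function $a\ge0$, then $F\le0$.*

*Proof.* The hypothesis implies $(F_t)_+(\Delta F)_-=0$ a.e. We estimate the Dirichlet energy of the running maximum of $F$.

Put $F(t)=F(0)$ for $t<0$, and fix $0<\tau<s<T$. For $t\in(s-\tau,s)$, let $t_0<\dots<t_K=t$ be the positive numbers among $t,t-\tau,t-2\tau,\dots$. For a.e. such $t$, all the functions $F_k=F(t_k)$ lie in $W^{2,2}(B)$. Define

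$$G_{-1}=0,\qquad G_k=\max(G_{k-1},F_k),\qquad \delta_k=G_k-G_{k-1}.$$

These functions lie in $W_0^{1,2}(B)$. Since $G_{k-1}\ge F(t_k-\tau)$, we have

$$0\le\delta_k\le\big(F(t_k)-F(t_k-\tau)\big)_+ .$$

Moreover, $\nabla G_k=\nabla F_k$ a.e. on $\{\delta_k>0\}$, and $\nabla\delta_k=0$ a.e. on $\{\delta_k=0\}$. Therefore

$$\begin{aligned}
\int_B\big(|\nabla G_k|^2-|\nabla G_{k-1}|^2\big)
&\le2\int_B\nabla G_k\cdot\nabla\delta_k=-2\int_B\delta_k\,\Delta F_k\\
&\le2\int_B\big(F(t_k)-F(t_k-\tau)\big)_+(\Delta F_k)_- .
\end{aligned}$$

Sum over $k$. Since $G_K\ge F(t)_+$, the sum of the left sides is at least $\lambda_1\int_BF(t)_+^2$, where $\lambda_1>0$ is the first Dirichlet eigenvalue of $B$.

Now average over $t\in(s-\tau,s)$. The points $t_k$ sweep out $(0,s)$ once, so

$$\frac{\lambda_1}{\tau}\int_{s-\tau}^s\int_BF_+^2\le2\int_0^s\int_B\Big(\frac{F(t)-F(t-\tau)}{\tau}\Big)_+(\Delta F(t))_- .$$

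As $\tau\to0$, the difference quotient tends to $F_t$ in $L^2$, so the right side tends to $0$. The left side tends to $\lambda_1\int_BF(s)_+^2$. $\square$

**Proof of Theorem 2.** We may assume $T<\infty$. Write $h=h_0$, and let $u,v$ be the two solutions, with $|u|,|v|\le Lh^\gamma$. By the mean value theorem,

$$u^m-v^m=a\,(u-v),\qquad 0\le a\le Ah,\qquad A=mL^{m-1}.$$

Put $Z(t)=\int_0^t(u^m-v^m)\,ds$, so that $|Z|\le2TL^mh^p$.

Test (2) for $u$ and for $v$ with $\varphi=\xi(x)\int_t^T\theta(s)\,ds$, where $\xi\in C_c^\infty(M)$ and $\theta\in C_c^\infty(0,T)$. Subtracting gives $\Delta Z(t)=u(t)-v(t)$ in distributions, for a.e. $t$. By interior elliptic regularity, $Z$ has the regularity required in Lemma 4 on every ball. Also $Z_t=a\Delta Z$ a.e.

Let $q=p+1$ and $\lambda=Aq^2$. For $\varepsilon>0$ put

$$F=Z-\varepsilon e^{\lambda t}h^q .$$

By (4),

$$F_t-a\Delta F=\varepsilon e^{\lambda t}\big(a\,\Delta h^q-\lambda h^q\big)\le0 .$$

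We have $F(0)<0$. Since $q>p$ and $h\to\infty$, we also have $F<0$ outside a fixed ball, for all $t\in[0,T]$. Lemma 4, applied on a larger ball, gives $F\le0$ everywhere.

Letting $\varepsilon\to0$ gives $Z\le0$. Exchanging $u$ and $v$ gives $Z=0$, and so $u=v$. $\blacksquare$

**Corollary 5.** *Let $M$ be any Cartan–Hadamard manifold with $\mathrm{Ric}(\partial_r,\partial_r)\ge-C(1+r^2)$. Then local existence and uniqueness hold in the class of functions bounded in modulus by a multiple of $[\log(2+r)]^\gamma$.*

*Proof.* Take $\psi=re^{kr^2}$. Then $\psi''/\psi=6k+4k^2r^2$, so the Ricci bound in (1) holds for large $k$. By l'Hôpital's rule, $rH'(r)\to1/(2k(N-1))$. Hence $H+1$ is comparable to $\log(2+r)$, and Theorems 1 and 2 apply. $\square$

This is [1, Corollary 2.6] without its additional sectional curvature bound.

**Optimality of the constants.** On $\mathbb R^2$, with $\psi=r$, we have $H=r^2/4$, and (4) is an equality. The datum $u_0=h_0^\gamma$ has $\|u_0\|_b=1$ for all $b$, and

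$$u=(1-t/c)^{-\gamma}h_0^\gamma$$

is an exact solution. It gives equality in (3) and blows up at $t=c$. By Theorem 2, no solution with this datum lies in $L^\infty((0,c);X)$. So $c_1=(m-1)/m^2$ is the largest constant depending only on $m$ for which [1, Theorem 2.2] holds, whatever the value of $c_2$.

## 4. Blow-up on model manifolds

**Theorem 6.** *Let $M=M_\psi$ and $T,\alpha>0$. There is a smooth, radially increasing solution $U=U_{T,\alpha}$ of $\Delta U^m=\gamma U/T$ with $U(o)=\alpha$ and*

$$\alpha^{m-1}+\frac{m-1}{m^2}\,\frac HT\ \le\ U^{m-1}\ \le\ \alpha^{m-1}+\frac1m\,\frac HT . \tag{6}$$

*The function $u_{T,\alpha}=(1-t/T)^{-\gamma}U_{T,\alpha}$ is a solution on $[0,T)$. If $U_{T,\alpha}\le u_0\le U_{T,\beta}$, there is a solution with datum $u_0$ such that $u_{T,\alpha}\le u\le u_{T,\beta}$. It lies in $L^\infty_{\rm loc}([0,T);X)$ and blows up everywhere at time $T$.*

This gives [1, Theorem 2.3]. The two-sided bound there compares $U$ with $T^{-\gamma}h_0^\gamma$. By (6), it holds with constants depending on $m$ and $\alpha^{m-1}T$. The dependence on $T$ is not listed in [1], but evaluation at $o$ shows that it is necessary.

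*Proof.* On $M_\psi$ we have $\Delta H=1$. So the last line of the proof of Lemma 3 also gives $\Delta(H+s)^p\ge p(H+s)^{p-1}$. Let $\underline U\le\overline U$ be the $\gamma$-th powers of the left and right sides of (6). Since $p^2c=\gamma=p/m$,

$$\Delta\underline U^m\le\frac\gamma T\,\underline U,\qquad \Delta\overline U^m\ge\frac\gamma T\,\overline U. \tag{7}$$

On nonnegative radial functions define the order-preserving map

$$(\mathcal KU)(r)=\Big(\alpha^m+\frac\gamma T\int_0^r\psi(s)^{1-N}\int_0^s\psi(\sigma)^{N-1}U(\sigma)\,d\sigma\,ds\Big)^{1/m}.$$

Integrating (7) twice gives $\underline U\le\mathcal K\underline U$ and $\mathcal K\overline U\le\overline U$. Hence the iterates $\mathcal K^j\underline U$ increase to a fixed point $U$ satisfying (6). A fixed point is increasing and solves the elliptic equation. It is smooth by elliptic regularity, since $U\ge\alpha$. Direct substitution shows that $u_{T,\alpha}$ is a solution.

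For the remaining claims, repeat Step 3 of Section 2 with boundary value $u_{T,\alpha}$. Comparison gives $u_{T,\alpha}\le u_n\le u_{n+1}\le u_{T,\beta}$ on $B_n$, and the limit is the required solution. $\square$

## Appendix: the textbook facts (D1) and (D2)

Nothing here is new, and nothing here involves curvature bounds or growth at infinity.

Let $Q=B\times(0,T)$. A *bounded weak subsolution* with initial value $f$ is a function $u\in L^\infty(Q)$ with $u^m\in L^2(0,T;W^{1,2}(B))$ such that

$$\iint_Q\big(\nabla u^m\cdot\nabla\varphi-u\varphi_t\big)\le\int_Bf\,\varphi(\cdot,0)$$

for all Lipschitz $\varphi\ge0$ vanishing on $\partial B\times[0,T]$ and at $t=T$. Supersolutions satisfy the reverse inequality, and solutions satisfy both. Boundary values are understood through the trace of $u^m$.

**Proof of (D1).** Let $\phi_k(s)=s(s^2+1/k)^{(m-1)/2}$. Choose smooth, uniformly bounded $f_k\to f$ a.e., and smooth, uniformly Lipschitz $g_k\to g$ uniformly. Arrange that $g_k$ is constant near $t=0$ and that $f_k=g_k(0)$ near $\partial B$.

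Classical nondegenerate parabolic theory [9, Chapter V], applied in normal coordinates, gives smooth solutions of

$$\partial_tu_k=\Delta v_k,\qquad v_k=\phi_k(u_k),$$

with these data. They are uniformly bounded by the maximum principle, so $0<\phi_k'(u_k)\le\Lambda$ with $\Lambda$ independent of $k$.

Multiplying by $v_k-\phi_k(g_k)$ gives

$$\iint_Q|\nabla v_k|^2=\iint_Q\big(\phi_k(g_k)-\phi_k(u_k)\big)\,\partial_tu_k\le C.$$

Here the first term is integrated by parts in $t$, and the second is an exact time derivative. Multiplying by $\zeta^2\partial_tv_k$, with $\zeta\in C_c^\infty(Q)$, gives

$$\frac1\Lambda\iint_Q\zeta^2(\partial_tv_k)^2\le\iint_Q\zeta\zeta_t|\nabla v_k|^2-2\iint_Q\zeta\,\partial_tv_k\,\nabla\zeta\cdot\nabla v_k .$$

By Young's inequality, $v_k$ is bounded in $W^{1,2}_{\rm loc}(Q)$. Along a subsequence, $v_k$ therefore converges a.e. to a bounded function, which we write as $u^m$. Then $u_k\to u$ a.e., and $v_k-\phi_k(g_k)\rightharpoonup u^m-g^m$ in $L^2(0,T;W_0^{1,2}(B))$. So $u$ is the required solution. $\square$

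**Proof of (D2)** (the duality argument of [10]). Let $u$ be the subsolution and $v$ the supersolution. Write $z=u-v$ and $u^m-v^m=az$, with $0\le a\in L^\infty(Q)$. A smooth admissible $\varphi$ has nonpositive outer normal derivative on $\partial B$. So the ordering of the data gives

$$\iint_Qz\,(\varphi_t+a\Delta\varphi)\ge0 .$$

Fix $0\le\theta\in C_c^\infty(Q)$, and choose smooth $a_\varepsilon\ge\varepsilon$ with $\|a_\varepsilon-a\|_{L^2(Q)}\le C\varepsilon$. Let $\varphi$ solve $\varphi_t+a_\varepsilon\Delta\varphi=-\theta$ with zero lateral and final values. The maximum principle gives $0\le\varphi\le T\max\theta$. Multiplying by $\Delta\varphi$ gives

$$\varepsilon\iint_Q(\Delta\varphi)^2\le-\iint_Q\varphi\,\Delta\theta\le C.$$

Hence

$$\iint_Qz\theta\le\iint_Qz\,(a-a_\varepsilon)\Delta\varphi\le C\sqrt\varepsilon .$$

Letting $\varepsilon\to0$ shows that $z\le0$. $\square$

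## References

1. G. Grillo, M. Muratori, F. Punzo, *The porous medium equation with large data on Cartan–Hadamard manifolds under general curvature bounds*, arXiv:2202.08727. Theorem numbers refer to the arXiv version.
2. P. Bénilan, M. G. Crandall, M. Pierre, *Solutions of the porous medium equation in $\mathbb R^N$ under optimal conditions on initial values*, Indiana Univ. Math. J. 33 (1984).
3. G. Grillo, M. Muratori, F. Punzo, *The porous medium equation with large initial data on negatively curved Riemannian manifolds*, J. Math. Pures Appl. 113 (2018); arXiv:1609.06498.
4. M. Muratori, F. Punzo, *Porous medium equations on manifolds with critical negative curvature: unbounded initial data*, arXiv:1712.04862.
5. G. Grillo, K. Ishige, M. Muratori, F. Punzo, *A general nonlinear characterization of stochastic incompleteness*, arXiv:2301.07942.
6. R. E. Greene, H. Wu, *Function Theory on Manifolds Which Possess a Pole*, Lecture Notes in Math. 699, Springer, 1979.
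7. J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
8. G. Grillo, M. Muratori, F. Punzo, *Fast diffusion on noncompact manifolds: well-posedness theory and connections with semilinear elliptic equations*, Trans. Amer. Math. Soc. 374 (2021).
9. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.
10. D. G. Aronson, M. G. Crandall, L. A. Peletier, *Stabilization of solutions of a degenerate nonlinear diffusion problem*, Nonlinear Anal. 6 (1982).
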